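\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\att}{\mathrm{att}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\tp}[1]{{}^t#1}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rmRe}{Re}
\DeclareMathOperator{\rmIm}{Im}

\title[A short proof of the period comparison]{A short proof of the period comparison for rank-two attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chuang and Tseng which, given a nonzero correspondence from the motive of a rational weight-four newform to a threefold over $\Q$ with $h^{3,0}=1$, expresses the periods of the holomorphic three-form through two critical $L$-values. The motivic assertions follow from one identity, checked on one holomorphic form: the transposed correspondence gives a left inverse up to a positive rational factor. The required facts about the critical values follow from Parseval's formula and the Hecke relations. No modularity theorem and no case of the Weil conjectures is used, and the algebraic projector assumed in the original statement is part of the conclusion.
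\end{abstract}

\maketitle

\section{Introduction}

A Calabi--Yau threefold is a rank-two attractor when $H^{3,0}\oplus H^{0,3}$ is spanned by rational classes. In examples over $\Q$, the periods of this plane were matched numerically with those of a weight-four newform \cite{CdOES20,BKSZ22}, and for one conifold fibre such a match was proved by a correspondence with a Kuga--Sato variety \cite{BKSZ22}. Chuang and Tseng \cite[Theorem~3.6]{CT26} showed in general that a correspondence of this kind gives an isomorphism of motives and an exact period formula. We give a simpler proof of their theorem.

Let $f$ be a normalized rational newform of weight four and trivial character, with Scholl motive $M_f=(S_f,e_f,0)$ and holomorphic form $\omega_f$. Let $X/\Q$ be a smooth projective threefold with $h^{3,0}(X)=1$, and let $u=ue_f$ be a nonzero correspondence from $S_f$ to $X$. Theorem~\ref{main} states that $u$ maps $M_f$ isomorphically onto a summand $M_X$ of type $(3,0)+(0,3)$, that a morphism $M_f\to M_X$ amounts to a choice of image for $\omega_f$, and that the periods of this image are given by \eqref{period-formula}. The theorem contains every assertion of \cite[Theorem~3.6]{CT26}, including the explicit inverse, under fewer hypotheses.

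The treatment in \cite{CT26} rests on three preliminary results. The first attaches $f$ to a given projector on $X$, using Pan's modularity theorem \cite{Pan22}, $p$-adic Hodge theory and purity \cite[Theorem~3.4]{CT26}. The second inverts $u$ by working on the target, where it needs the Hodge--Riemann relations, an orthogonal splitting of $H^3(X)$ and a computation in a symplectic plane \cite[Lemma~3.2]{CT26}. The third proves that the critical values are nonzero from Deligne's bound \cite{Del74}, with a separate estimate at the bad primes, and computes the modular periods by analytic continuation \cite[Proposition~2.4]{CT26}.

We dispense with the first result. The theorem assumes a cycle on $S_f\times X$, so each instance of it comes with a newform, and the cycle shows that this newform has the right Galois representations. (The existence of $f$ when no cycle is given is a separate statement, which we neither use nor reprove.) We replace the second by the identity $e_f\,\tp u\,u=d\,e_f$ on the source. It holds with some $d\in\Q$ because $M_f$ has only one holomorphic form up to scale, and $d>0$ because $\tp u$ is the $L^2$-adjoint of $u$. The inverse, the projector on $X$ and its orthogonality are formal consequences. We replace the third by one Parseval integral, which treats all primes together and makes the period integrals converge term by term.

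The ingredients have precedents. Detecting a morphism by its value on $\omega_f$, the choice of the two modular symbols and the formula for the inverse are due to \cite{CT26}. The quotient of norms that gives $d$ also appears there, where it fixes the sign of a scalar already found. Splitting a correspondence by means of its adjoint is a standard device for polarized Hodge structures; see \cite[Section~2]{ACV17} and the references given there. The mean-square estimate for Fourier coefficients is classical \cite[Section~5.1]{Iwa97}. Our contribution is to show that these elementary forms of the arguments suffice for the whole theorem.

Section~\ref{preliminaries} recalls the standard facts that we use and computes the modular periods. Section~\ref{comparison} proves the identity for the transpose and deduces the theorem. Section~\ref{conclusion} indicates what is left to do in applications.

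\section{Preliminaries and conventions}\label{preliminaries}

A \emph{threefold} is a smooth projective $\Q$-scheme of pure dimension three, possibly geometrically disconnected. We write $H_B^*$, $H_\dR^*$ and $H_\ell^*$ for rational Betti, algebraic de Rham and geometric $\ell$-adic cohomology, and we regard $H_\dR^*(X)$ as a subspace of $H_B^*(X)_\C$ by the comparison isomorphism.

\subsection{Correspondences, realizations and holomorphic forms}

For threefolds $S$ and $X$, let $\Corr(S,X)$ be the quotient of $\CH^3(S\times_\Q X)\otimes\Q$ by the cycles that induce the zero map $H_B^*(S)\to H_B^*(X)$. Juxtaposition denotes both composition and the action on cohomology, and $\tp u$ is the transpose of $u$. An idempotent $e\in\Corr(X,X)$ defines a homological motive $(X,e,0)$, and the morphisms from $(S,e',0)$ to $(X,e,0)$ are the elements of $e\Corr(S,X)e'$.

Correspondences act on all three cohomology theories, compatibly with composition and with the comparison isomorphisms \cite[Section~1.3]{Kle68}, \cite[Section~1]{Del82}. The $\ell$-adic action is Galois equivariant. The Betti action is rational, so its complexification commutes with conjugation. The de Rham action preserves the spaces
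\[
  \ell_X=F^3H^3_\dR(X)
\]
of regular three-forms over $\Q$, and $\ell_X\otimes\C=H^{3,0}(X)$. As in \cite{CT26}, put
\[
  H_X^\att=H_B^3(X)\cap\bigl(H^{3,0}(X)\oplus H^{0,3}(X)\bigr).
\]

Let $Q_X(\alpha,\beta)=\int_{X(\C)}\alpha\smile\beta$. For $u\in\Corr(S,X)$, the projection formula gives
\begin{equation}\label{projection}
  Q_X(u\alpha,\beta)=Q_S(\alpha,\tp u\,\beta).
\end{equation}
For holomorphic three-forms put $\langle\alpha,\beta\rangle=i\int\alpha\wedge\overline\beta$. This Hermitian form is positive definite, since for $\alpha=g\,dz_1\wedge dz_2\wedge dz_3$ the form $i\alpha\wedge\overline\alpha$ is $8|g|^2$ times the Euclidean volume form. As $\tp u$ commutes with conjugation, \eqref{projection} gives
\begin{equation}\label{adjoint}
  \langle u\alpha,\beta\rangle=\langle\alpha,\tp u\,\beta\rangle,
  \qquad \alpha\in H^{3,0}(S),\quad \beta\in H^{3,0}(X).
\end{equation}

\subsection{Newforms and critical periods}\label{newforms}

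Let $f=\sum_{n\ge1}a_nq^n$ be a normalized newform of weight four on $\Gamma_0(N)$ with all $a_n\in\Q$. Let $\chi=\chi_{-4}$ be the nontrivial character modulo four, and let $L(f,s)$ and $L(f,\chi,s)$ be the continuations of $\sum a_nn^{-s}$ and $\sum\chi(n)a_nn^{-s}$. For $\psi=1$ or $\chi$, the Hecke relations \cite[Theorem~3]{AL70} give the identity of formal Dirichlet series
\begin{equation}\label{hecke}
  \Bigl(\sum_{n\ge1}\psi(n)a_nn^{-s}\Bigr)
  \prod_p\bigl(1-\psi(p)a_pp^{-s}+\delta_p\psi(p)^2p^{3-2s}\bigr)=1,
\end{equation}
where $\delta_p=0$ if $p\mid N$ and $\delta_p=1$ otherwise. The coefficients $a_p$ for almost all $p$ determine $f$ among newforms of weight four and trivial character \cite[Theorem~4]{AL70}.

The statement of the theorem involves two classical constructions, which we normalize as in \cite[Section~2.2]{CT26}. The first is Scholl's motive $M_f=(S_f,e_f,0)$, where $S_f$ is a Kuga--Sato threefold \cite[Theorems~1.2.1 and~1.2.4]{Sch90}. Its realizations $M_{f,B}$ and $M_{f,\ell}$ are two-dimensional and lie in degree three. The Hodge types are $(3,0)$ and $(0,3)$, and geometric Frobenius at $p$ has trace $a_p$ on $M_{f,\ell}$ for almost all $p$. Any such presentation may be fixed, and $e_f$ need not equal its transpose. Let $\omega_f$ be the rational form given by $f(q)\,\frac{dq}q\wedge\frac{dt_1}{t_1}\wedge\frac{dt_2}{t_2}$ on the square of the Tate curve. Then
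\begin{equation}\label{scholl}
  \ell_f:=e_f\ell_{S_f}=\Q\omega_f,\qquad
  e_fH_B^*(S_f)_\C=\C\omega_f\oplus\C\overline{\omega}_f.
\end{equation}

The second is the Eichler--Shimura pairing, by which modular symbols define $\Q$-linear functionals on $M_{f,B}$ \cite[Theorem~3]{Mer94}, \cite[Section~1.2]{Sch90}. For $r\in\Q$, the symbol with path $\{r,\infty\}$ and polynomial $(\tau-r)^2$ defines a functional $\sigma_r\in M_{f,B}^\vee$ whose complexification satisfies
\[
  \sigma_r(\omega_f)=(2\pi i)^3\int_r^{i\infty}f(\tau)(\tau-r)^2\,d\tau.
\]
Put $s_0=\sigma_0$ and $s_\chi=\sigma_{1/4}-\sigma_{3/4}$.

\begin{proposition}\label{critical}
The numbers $L(f,3)$ and $L(f,\chi,3)$ are real and nonzero, and
\begin{equation}\label{modular-column}
  s_0(\omega_f)=-2L(f,3),\qquad s_\chi(\omega_f)=-4iL(f,\chi,3).
\end{equation}
In particular, $s_0$ and $s_\chi$ form a basis of $M_{f,B}^\vee$.
\end{proposition}

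\begin{proof}
Since $f$ is a cusp form of weight four, $y^2|f(x+iy)|$ is bounded on the upper half-plane and decays exponentially as $y\to\infty$. Parseval's formula in $x$ therefore gives
\[
  \Bigl(\int_0^\infty e^{-4\pi y}y^{7/2}\,dy\Bigr)\sum_{n\ge1}a_n^2n^{-9/2}
  =\int_0^\infty\!\!\int_0^1|f(x+iy)|^2y^{7/2}\,dx\,dy<\infty.
\]
As $2|a_n|n^{-3}\le a_n^2n^{-9/2}+n^{-3/2}$, the series $\sum|a_n|n^{-3}$ converges. Hence the two $L$-series converge uniformly for $\rmRe s\ge3$, and the two critical values are their real sums at $s=3$. Moreover $\sum_p(|a_p|+1)p^{-3}<\infty$, so both factors in \eqref{hecke} converge absolutely at $s=3$. Their product is $1$, so the critical values are nonzero.

The same convergence allows termwise integration along $\tau=r+iy$:
\[
  \sigma_r(\omega_f)=-(2\pi)^3\sum_{n\ge1}a_ne^{2\pi inr}\int_0^\infty e^{-2\pi ny}y^2\,dy
  =-2\sum_{n\ge1}a_ne^{2\pi inr}n^{-3}.
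\]
Taking $r=0,\frac14,\frac34$ and using $i^n-(-i)^n=2i\chi(n)$ gives \eqref{modular-column}. A nonzero real number and a nonzero purely imaginary number are independent over $\Q$, so $s_0$ and $s_\chi$ are independent in the plane $M_{f,B}^\vee$.
\end{proof}

\section{The period comparison}\label{comparison}

\subsection{Transposes and left inverses}

The following lemma makes no assumption on the Hodge numbers of $X$.

\begin{lemma}\label{transpose}
Let $X$ be a threefold and let $u\in\Corr(S_f,X)$ be nonzero with $u=ue_f$. Then $u\omega_f\ne0$, and there is a rational number $d>0$ such that
\begin{equation}\label{key}
  e_f\,\tp u\,u=d\,e_f.
\end{equation}
\end{lemma}

\begin{proof}
If $u\omega_f=0$, then also $u\overline\omega_f=\overline{u\omega_f}=0$, so $u=ue_f=0$ by \eqref{scholl}. This proves the first assertion, for every target threefold.

Put $\eta=u\omega_f$. The form $e_f\,\tp u\,\eta$ lies in $\ell_f$, so it equals $d\omega_f$ for some $d\in\Q$. Thus $e_f\,\tp u\,u-d\,e_f$ kills $\omega_f$, and it vanishes by the first assertion. Applying $u$ to $e_f\,\tp u\,\eta=d\omega_f$ gives $u\,\tp u\,\eta=d\eta$. By \eqref{adjoint},
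\[
  \langle\omega_f,\tp u\,\eta\rangle=\langle\eta,\eta\rangle>0,
  \qquad
  d\,\langle\eta,\eta\rangle=\langle\tp u\,\eta,\tp u\,\eta\rangle.
\]
The first relation shows that $\tp u\,\eta\ne0$, and the second then gives $d>0$.
\end{proof}

\subsection{The normalized isomorphism and critical \texorpdfstring{$L$}{L}-values}

Identify $M_{f,B}$ with $\Q^2$ by the coordinates $(s_0,s_\chi)$ of Proposition~\ref{critical}.

\begin{theorem}\label{main}
Let $f$ and $M_f$ be as in Section~\ref{newforms}, and let $X$ be a threefold with $h^{3,0}(X)=1$. Suppose that $\Gamma\in\CH^3(S_f\times_\Q X)\otimes\Q$ acts nontrivially on $M_{f,B}$, and put $u=\Gamma e_f\in\Corr(S_f,X)$.

Then $H_X^\att$ has dimension two, and $d=-\frac12\deg\bigl((u\,\tp u)\cdot\Delta_X\bigr)$ is positive, where $\Delta_X$ is the diagonal. The correspondence $e=d^{-1}u\,\tp u$ is the $Q_X$-orthogonal projector onto $H_X^\att$ in degree three and vanishes in the other degrees. For $M_X=(X,e,0)$, the map $u\colon M_f\to M_X$ is an isomorphism with inverse $v=d^{-1}e_f\,\tp u$. It induces $M_{f,B}\simeq H_X^\att$ and, for every $\ell$, a Galois-equivariant isomorphism $M_{f,\ell}\simeq eH^3_\ell(X)$. No other normalized rational newform of weight four and trivial character has these Galois representations.

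One has $\Hom(M_f,M_X)=\Q u$. In particular, all its nonzero elements are invertible, and $w\mapsto w|_{\ell_f}$ is a linear bijection
\[
  \Hom(M_f,M_X)\xrightarrow{\ \sim\ }\Hom_\Q(\ell_f,\ell_X).
\]

For a subfield $k\subseteq\C$ and a nonzero $\Omega\in\ell_X\otimes k$, exactly one element $\Phi_\Omega$ of $\Hom(M_f,M_X)\otimes k$ sends $\omega_f$ to $\Omega$. This element is invertible, and it has rational coefficients precisely when $\Omega\in\ell_X$. Every $\Q$-linear map $\mathcal B\colon H_X^\att\to\Q^m$ satisfies
\begin{equation}\label{period-formula}
  \mathcal B_\C(\Omega)=-2\,\mathcal B_\C\,\Phi_\Omega
  \begin{pmatrix}L(f,3)\\2iL(f,\chi,3)\end{pmatrix}.
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{transpose}, the form $\eta=u\omega_f$ spans the line $\ell_X$. For now let $d>0$ be the constant in \eqref{key}, and define $v$ and $e=uv$ with this $d$. Equation \eqref{key} says that $vu=e_f$. It follows that $eu=u$, $ve=v$ and $e^2=e$, so $u$ and $v$ are inverse isomorphisms between $M_f$ and $(X,e,0)$.

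The image of $e$ on $H_B^*(X)$ is $uM_{f,B}$. Its complexification is $\C\eta\oplus\C\overline\eta=H^{3,0}(X)\oplus H^{0,3}(X)$, so the image is $H_X^\att$ and has dimension two. Since $\tp e=e$, the projector is orthogonal by \eqref{projection}. The Lefschetz trace formula $\deg(e\cdot\Delta_X)=\sum_j(-1)^j\operatorname{Tr}(e\mid H_B^j(X))=-2$ shows that $d$ has the stated value. An isomorphism of motives induces isomorphisms of realizations, and the Frobenius traces on $eH_\ell^3(X)\simeq M_{f,\ell}$ determine $f$.

If $w\in\Hom(M_f,M_X)$, then $w\omega_f=c\eta$ for some $c\in\Q$. Thus $w-cu$ kills $\omega_f$, and $w=cu$ by Lemma~\ref{transpose}. Restriction therefore sends the generator $u$ of $\Hom(M_f,M_X)$ to a generator of the line $\Hom_\Q(\ell_f,\ell_X)$.

Finally, write $\Omega=c\eta$ with $c\in k^\times$. The only element of $ku$ sending $\omega_f$ to $\Omega$ is $\Phi_\Omega=cu$. Its inverse is $c^{-1}v$, and both rationality conditions say that $c\in\Q$. Applying $\mathcal B_\C\Phi_\Omega$ to the coordinates \eqref{modular-column} of $\omega_f$ gives \eqref{period-formula}.
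\end{proof}

In the setting of \cite[Theorem~3.6]{CT26}, one is given an algebraic orthogonal projector $e'$ onto $H_X^\att$, the newform $f$ attached to it, and a cycle $\Gamma'$ such that $e'\Gamma'$ is nonzero on $M_{f,B}$. Apply Theorem~\ref{main} to $\Gamma=e'\Gamma'$. Then $e=e'$, because the two have the same Betti action, and $u=e'\Gamma'e_f$ is the projected cycle of that theorem. The inverse specified there is $d^{-1}e_f\,\tp e_f\,\tp\Gamma\,e$ with the same $d$, and this equals $ve=v$. The original statement follows in full.

\begin{corollary}
Under the hypotheses of Theorem~\ref{main}, let $0\ne\Omega\in\ell_X$. Then the classes
\[
  \frac{\rmRe\Omega}{L(f,3)},\qquad \frac{\rmIm\Omega}{L(f,\chi,3)}
\]
are rational and form a basis of $H_X^\att$.
\end{corollary}

\begin{proof}
Let $m_0,m_\chi$ be the basis of $M_{f,B}$ dual to $s_0,s_\chi$. By \eqref{modular-column},
\[
  \Omega=-2L(f,3)\,\Phi_\Omega m_0-4iL(f,\chi,3)\,\Phi_\Omega m_\chi.
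\]
The isomorphism $\Phi_\Omega$ is rational and the critical values are real and nonzero, so the two classes are $-2\Phi_\Omega m_0$ and $-4\Phi_\Omega m_\chi$.
\end{proof}

\section{Conclusion}\label{conclusion}

To obtain the period comparison for a threefold with $h^{3,0}=1$, it is enough to exhibit one cycle over $\Q$ that does not kill $\omega_f$. The projector, the inverse and the modularity of the Galois representation then follow from \eqref{key}.

The difficulty in applications lies in finding the cycle and computing its action in a given marking, and the present argument does not shorten that work. For the Fermat sextic it is carried out in \cite[Section~4]{CT26}. For the Hulek--Verrill quotient studied in \cite{XW26}, the attractor plane is shown to carry the Galois representations of a weight-four newform of level $14$, but no cycle inducing this identification is constructed there.

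\begin{thebibliography}{CdOES20}

\bibitem[ACV17]{ACV17}
J.~D. Achter, S. Casalaina-Martin and C. Vial,
\emph{On descending cohomology geometrically},
Compos. Math. \textbf{153} (2017), 1446--1478.

\bibitem[AL70]{AL70}
A.~O.~L. Atkin and J. Lehner,
\emph{Hecke operators on $\Gamma_0(m)$},
Math. Ann. \textbf{185} (1970), 134--160.

\bibitem[BKSZ22]{BKSZ22}
K. B\"onisch, A. Klemm, E. Scheidegger and D. Zagier,
\emph{D-brane masses at special fibres of hypergeometric families of Calabi--Yau threefolds, modular forms, and periods},
arXiv:2203.09426, 2022.

\bibitem[CdOES20]{CdOES20}
P. Candelas, X. de la Ossa, M. Elmi and D. van Straten,
\emph{A one parameter family of Calabi--Yau manifolds with attractor points of rank two},
J. High Energy Phys. (2020), no.~10, 202.

\bibitem[CT26]{CT26}
W.-Y. Chuang and Y.-J. Tseng,
\emph{Critical L-values and genus-zero Gromov--Witten invariants},
arXiv:2611.15696, 2026.

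\bibitem[Del74]{Del74}
P. Deligne,
\emph{La conjecture de Weil. I},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{43} (1974), 273--307.

\bibitem[Del82]{Del82}
P. Deligne,
\emph{Hodge cycles on abelian varieties},
Hodge cycles, motives, and Shimura varieties, Lecture Notes in Math., no.~900, Springer, 1982, pp.~9--100.

\bibitem[Iwa97]{Iwa97}
H. Iwaniec,
\emph{Topics in classical automorphic forms},
Grad. Stud. Math., no.~17, Amer. Math. Soc., 1997.

\bibitem[Kle68]{Kle68}
S.~L. Kleiman,
\emph{Algebraic cycles and the Weil conjectures},
Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968, pp.~359--386.

\bibitem[Mer94]{Mer94}
L. Merel,
\emph{Universal Fourier expansions of modular forms},
On Artin's conjecture for odd 2-dimensional representations, Lecture Notes in Math., no.~1585, Springer, 1994, pp.~59--94.

\bibitem[Pan22]{Pan22}
L. Pan,
\emph{The Fontaine--Mazur conjecture in the residually reducible case},
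J. Amer. Math. Soc. \textbf{35} (2022), 1031--1169.

\bibitem[Sch90]{Sch90}
A.~J. Scholl,
\emph{Motives for modular forms},
Invent. Math. \textbf{100} (1990), 419--430.

\bibitem[XW26]{XW26}
Y. Xiao and Z. Wu,
\emph{Rational Hodge splitting and Galois uniqueness for a Hulek--Verrill threefold},
arXiv:2612.04977, 2026.

\end{thebibliography}

\end{document}
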